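\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[The zero-range rarefaction fan]{The second class particle in the zero-range rarefaction fan: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Gon\c{c}alves' law of large numbers for a second class particle in the asymmetric zero-range process, started with infinitely many particles on its left and none on its right. We use neither a hydrodynamic limit theorem nor convergence to local equilibrium, only the invariance of the product measures. We also obtain the limit of the current across the second class particle, whose statement has to be amended for \emph{partially asymmetric jumps}, and the limit of the weighted sum of joint probabilities for second class particles in the \emph{constant-rate totally asymmetric} process.
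\end{abstract}

\maketitle

\section{Introduction}

On large scales, the density of an asymmetric attractive particle system solves a scalar conservation law, and a small perturbation of the density travels along a characteristic. The microscopic version of such a perturbation is a \emph{second class particle}. When the flux is concave and the initial density is a decreasing step, a whole fan of characteristics leaves the origin, and the second class particle chooses one of them at random. This was discovered by Ferrari and Kipnis \cite{FK} for the totally asymmetric exclusion process, and extended to partially asymmetric jumps in \cite{FGM}.

The problem considered here is the corresponding one for the asymmetric zero-range process (azrp), in which a site holding $k$ particles sends one of them to the right at rate $pg(k)$ and to the left at rate $qg(k)$. Gon\c{c}alves \cite[Theorem 2.2]{G} started this process with infinitely many particles at each negative site, a second class particle at the origin and nothing else. She found the limit laws of the speed of that particle and of the current across it. Her proof combines a differential identity, adapted from \cite{FGM}, with three limit theorems: convergence to local equilibrium, as in \cite{AV}, the hydrodynamic limit of \cite{Re}, and a law of large numbers for a tagged particle. Most of the work lies in those theorems, which moreover are needed at infinite density. Hydrodynamics and local equilibrium for a zero-range process fed by a source were later established in \cite{BMRS1}.

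We recall some other related results. Bal\'azs and Nagy \cite{BN} found the law of the speed for a large class of attractive systems, with a specially chosen initial distribution, again taking hydrodynamics as an input. More is known for particular models: see \cite{ABGM} for the constant-rate totally asymmetric zero-range process (tazrp), and \cite{BD} for the exclusion process with general initial data. For totally asymmetric exclusion, Ferrari \cite{F} gave a self-contained treatment of the fan, based on laws of large numbers for tagged and second class particles in equilibrium.

Our goal is to prove the theorem of \cite{G} directly, for the same rates $g$ and all $p>q$. First, we run the process together with finitely many stationary copies. It crosses each of them only once, so $\mathbb Z$ splits into a bounded number of intervals, on each of which the process is squeezed between two i.i.d.\ sequences of nearby laws. Doob's inequality then bounds from above the current seen by a moving observer, and counting discrepancies gives the matching lower bound. Second, we use the identity of \cite{FGM,G} in integrated form. Since the second class particle jumps at a bounded rate, the limit of the current already determines its law, and local equilibrium is never needed.

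Several ingredients are borrowed, although we prove all of them below. The single crossing property goes back to Liggett \cite{L}. The variational formula for the limiting current is well known, see \cite{Ro,AV,BGRS}. The closest precedent for our squeezing argument is the interface process of Bahadoran, Mountford, Ravishankar and Saada \cite{BMRS2}, who define a local density by comparing the system with a whole family of equilibria. Our contribution is to reduce the matter to one elementary inequality, Lemma \ref{block}, and to deduce the theorem from it.

The same estimate, with the translation argument of \cite{FK,G}, also gives \cite[Theorem 2.1]{G}. We do not revisit the last section of \cite{G}, where almost sure limits and a crossing probability are transferred from the exclusion process to the constant-rate tazrp.

The paper is organized as follows. In Section 2 we define the process, its invariant measures and the coupling, and we state the results. In Section 3 we find the limit of the current. In Section 4 we prove the law of large numbers for the second class particle, and in Section 5 we compute the weighted sum of joint probabilities.

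\section{Statement of results}

\subsection{The dynamics}
Fix $p\in(1/2,1]$ and $q=1-p$. Let $g:\mathbb N_0\to\mathbb R_+$ be non-decreasing, with
\[
g(0)=0<g(1),\qquad g(\infty):=\ell:=\lim_{k\to\infty}g(k)<\infty .
\]
Configurations are maps $\eta:\mathbb Z\to\mathbb N_0\cup\{\infty\}$, with $\infty\pm1=\infty$, and $\delta_y$ denotes a single particle at $y$. Each site $y$ carries a right clock and a left clock. These are independent Poisson processes of rates $p\ell$ and $q\ell$, and each ring comes with an independent mark $U$, uniform on $(0,\ell)$. At a ring, a particle jumps from $y$ in the direction of the clock if $U<g(\eta(y))$.

In a bounded time interval, the bonds on which no clock rings cut $\mathbb Z$ into finite blocks. Hence the azrp is well defined, and its pathwise properties can be checked one ring at a time.

\subsection{Invariant measures}
For $0\le\varphi<\ell$, consider the law on $\mathbb N_0$ with weights proportional to $\varphi^k/(g(1)\cdots g(k))$. It has exponential tails, it increases stochastically with $\varphi$, and under it $g$ has mean $\varphi$. Its own mean is an analytic function of $\varphi$ with positive derivative, which maps $[0,\ell)$ onto $[0,\infty)$. Let $\tilde g$ be the inverse function, and let $\mu_\lambda$ be the product measure whose marginals have mean $\lambda$, that is, $\varphi=\tilde g(\lambda)$. The only fact about the azrp that we quote is that \emph{each $\mu_\lambda$ is invariant} \cite{A}. The mean current across a bond under $\mu_\lambda$ is
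\[
F(\lambda)=(p-q)\tilde g(\lambda).
\]
Note that $\tilde g(\lambda)\to\ell$ as $\lambda\to\infty$, whereas an unbounded $g$ would give an unbounded $\tilde g$. So our assumption on $g$ is the same as the assumption $\lim\tilde g=\ell<\infty$ of \cite{G}.

We put $\tilde g(\infty)=\ell$, and let $\mu_\infty$ be the point mass at $\eta\equiv\infty$. For $0<\rho\le\infty$, let $\mu_{\rho,0}$ be the measure which agrees with $\mu_\rho$ on the negative sites and leaves the other sites empty. Throughout, $\xi_t$ is the azrp started from $\mu_{\rho,0}$, and
\[
H_t(x)=\sum_{y\ge x}\xi_t(y),\qquad x\in[0,\infty).
\]
This is at most the number of rings of the right clock at $-1$ up to time $t$, which is a Poisson variable of mean $p\ell t$.

\subsection{Characteristics}
For $u>0$ define
\[
h(u)=\sup_{0\le\lambda<\rho}\{F(\lambda)-u\lambda\}.
\]
This function is finite and convex, hence continuous.

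Suppose that $\tilde g$ is concave. Being analytic and not affine, it is strictly concave, so $F'$ decreases strictly from $F'(0)=(p-q)g(1)$ to $0$. The maximizer of $F(\lambda)-u\lambda$ over $0\le\lambda\le\rho$ is then
\[
r(u)=\begin{cases}
\rho, & u\le F'(\rho),\\
(F')^{-1}(u), & F'(\rho)<u<F'(0),\\
0, & u\ge F'(0),
\end{cases}
\]
where $F'(\infty)=0$, and we put $r(0)=\rho$. This is the density on the characteristic of speed $u$, written $\rho(1,u)$ in \cite{G}. Since $r$ is continuous, for $u>0$ we have
\begin{equation}\label{legendre}
h(u)=F(r(u))-ur(u),\qquad h'(u)=-r(u).
\end{equation}

\subsection{Couplings and discrepancies}
All copies of the azrp use the same clocks and marks, which are independent of the initial configurations. Given two copies $\eta$ and $\zeta$, with $\zeta$ finite everywhere, we place at each site $y$ a number $(\eta(y)-\zeta(y))^+$ of \emph{positive discrepancies} and $(\eta(y)-\zeta(y))^-$ of \emph{negative discrepancies}. A ring changes $\eta-\zeta$ only if exactly one copy jumps. As $g$ is non-decreasing, that copy has more particles at the departure site. Therefore:
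\begin{enumerate}
\item[(D)] At each ring at most one discrepancy moves, and it moves to a neighboring site. If it finds there one of the opposite sign, the two disappear. No discrepancy is ever created.
\end{enumerate}

A \emph{second class particle} added to $\xi$ at the origin is the process $X_2(t)$, with $X_2(0)=0$, which follows the rings at its site $y$ whose mark satisfies $g(\xi(y))\le U<g(\xi(y)+1)$. Thus $\xi_t+\delta_{X_2(t)}$ is the copy started from $\xi_0+\delta_0$. The second class particle jumps at a total rate of at most $\ell$, and its rates to the right and to the left are in the ratio $p:q$. If $\rho=\infty$, it stays at $-1$ forever once it gets there. The current of first class particles across it is
\[
J_2(t)=\sum_{y\ge X_2(t)}\xi_t(y).
\]

\subsection{Statement of results}
The main result is the following, see \cite[Theorem 2.2]{G}.

\begin{theorem}\label{main}
Suppose that $\tilde g$ is concave. Start the azrp from $\mu_{\infty,0}$ and add a second class particle at the origin. Then, as $t\to\infty$, $X_2(t)/t$ converges in distribution to a random variable $X\in[0,F'(0)]$ with
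\[
P(X\le u)=1-\frac{F(r(u))}{p\ell},\qquad u\ge0 .
\]
Moreover, $P(X_2(t)=-1)\to P(X=0)=q/p$, and in distribution on $[0,\infty]$,
\[
\frac{J_2(t)}t\longrightarrow
\begin{cases}
F((F')^{-1}(X))-X\,(F')^{-1}(X), & \text{if } X>0,\\
+\infty, & \text{if } X=0.
\end{cases}
\]
In particular, for $p=1$ the second case does not occur.
\end{theorem}

\begin{remark}
The statement differs from that of \cite{G} in two places. First, the support is written there as $[0,p-q]$, which corresponds to $g(1)=1$. Second, for $p<1$ the limit of $J_2(t)/t$ is given there as $+\infty$. This is correct on the event that the second class particle gets trapped at $-1$, and therefore also in mean. It cannot hold in distribution: with probability $1-q/p>0$ the particle is never trapped, and then $J_2(t)\le H_t(0)$, which has mean at most $p\ell t$. Theorem \ref{main} gives the limit on both events.
\end{remark}

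For the constant rate $g(k)=\mathbf 1\{k\ge1\}$ we have $\ell=1$ and $\tilde g(\lambda)=\lambda/(1+\lambda)$, which gives:

\begin{corollary}
For the constant-rate azrp, $P(X\le u)=(q+\sqrt{(p-q)u})/p$ on $[0,p-q]$, and the limit of $J_2(t)/t$ on $\{X>0\}$ is $(\sqrt{p-q}-\sqrt X)^2$.
\end{corollary}

The next result is \cite[Theorem 2.1]{G}. Second class particles $X_2^1,X_2^2,\dots$ are added at the origin one on top of the other, so that $\xi_t+\delta_{X_2^1(t)}+\dots+\delta_{X_2^j(t)}$ is the copy started from $\xi_0+j\delta_0$.

\begin{theorem}\label{sum}
Start the constant-rate tazrp $(p=1)$ from $\mu_{\rho,0}$, $0<\rho\le\infty$. Let $\alpha=\rho/(1+\rho)$, with $\alpha=1$ if $\rho=\infty$. For $u\in[(1+\rho)^{-2},1]$,
\[
\lim_{t\to\infty}\sum_{j\ge1}\alpha^j\,P\big(X_2^1(t)\ge ut,\dots,X_2^j(t)\ge ut\big)=r(u)=\frac{1-\sqrt u}{\sqrt u}.
\]
\end{theorem}

Both theorems follow from one estimate, which does not require concavity.

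\begin{proposition}\label{current}
For $0<\rho\le\infty$ and $u>0$, $\ \lim_{t\to\infty}E\,|H_t(ut)/t-h(u)|=0$.
\end{proposition}

\section{Proof of Proposition \ref{current}}

For $0\le\lambda\le\rho$, let $\zeta^\lambda_t$ be a stationary copy with law $\mu_\lambda$. Using one uniform variable per site, choose the initial configurations so that $\zeta_0^\lambda$ is non-decreasing in $\lambda$. Set $\xi_0(y)=\zeta^\rho_0(y)$ for $y<0$, and $\xi_0(y)=0$ for $y\ge0$.

\begin{lemma}\label{cross}
Let $t\ge0$.
\begin{enumerate}
\item[(a)] For each $\lambda\le\rho$ there is a random $c\in\mathbb Z\cup\{\pm\infty\}$ such that $\xi_t(y)\ge\zeta^\lambda_t(y)$ for $y<c$, and $\xi_t(y)\le\zeta_t^\lambda(y)$ for $y\ge c$. One can take $c=+\infty$ for $\lambda=0$, and $c=-\infty$ for $\lambda=\rho$.
\item[(b)] For $\lambda<\rho$ and $x\in\mathbb N_0$, $\ EH_t(x)\ge F(\lambda)t-\lambda x$.
\end{enumerate}
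\end{lemma}

\begin{proof}
(a) The cases $\lambda=0$ and $\lambda=\infty$ are trivial. Otherwise, consider the discrepancies of $\xi-\zeta^\lambda$. Initially the positive ones are in $(-\infty,0)$ and the negative ones are in $[0,\infty)$. By (D), two discrepancies of opposite signs cannot pass each other. So at time $t$ every positive one is still to the left of every negative one. If $\lambda=\rho$, there are no positive ones.

(b) Count jumps across the bond $\{x-1,x\}$ during $[0,t]$, with sign $+$ to the right and $-$ to the left. The count for $\xi$ is $H_t(x)$. The count $C$ for $\zeta^\lambda$ has mean $F(\lambda)t$, by stationarity. The difference $H_t(x)-C$ is the count for the positive discrepancies minus the count for the negative ones. A positive discrepancy starts to the left of $x$, so its own count is at least $0$. The count of a negative discrepancy is at most $1$ if it starts in $[0,x)$, and at most $0$ otherwise. Hence
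\[
H_t(x)\ge C-\sum_{0\le y<x}\zeta^\lambda_0(y),
\]
and we take expectations.
\end{proof}

The next lemma replaces local equilibrium. Fix $u>0$ and let
\[
\psi(k)=(p-q)g(k)-uk .
\]

\begin{lemma}\label{block}
There are numbers $\varepsilon_K\to0$ such that, for every $t\ge0$ and every interval $\Lambda\subset\mathbb N$ of $K$ sites,
\[
E\Big[\Big(\frac1K\sum_{y\in\Lambda}\psi(\xi_t(y))-h(u)\Big)^+\Big]\le\varepsilon_K .
\]
\end{lemma}

\begin{proof}
Fix $m\in\mathbb N$ and define $0=\lambda_0<\dots<\lambda_m=\rho$ by $\tilde g(\lambda_i)=i\tilde g(\rho)/m$. Let $c_i$ be given by Lemma \ref{cross}(a) for $\lambda_i$, with $c_0=+\infty$ and $c_m=-\infty$. For $0\le i<m$, let $I_i$ be the set of $y\in\Lambda$ for which $i$ is the smallest index with $c_{i+1}\le y$. These sets are intervals, possibly empty, and they partition $\Lambda$. For $y\in I_i$ we have $c_{i+1}\le y<c_i$, so that $\zeta_t^{\lambda_i}(y)\le\xi_t(y)\le\zeta_t^{\lambda_{i+1}}(y)$. Consequently,
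\[
\psi(\xi_t(y))\le W_i(y):=(p-q)\,g\big(\zeta_t^{\lambda_{i+1}}(y)\big)-u\,\zeta_t^{\lambda_i}(y),\qquad y\in I_i .
\]
At any fixed site, $EW_i(y)=F(\lambda_{i+1})-u\lambda_i\le h(u)+\ell/m$. Therefore
\[
\sum_{y\in\Lambda}\psi(\xi_t(y))\le K\Big(h(u)+\frac\ell m\Big)+\sum_{i=0}^{m-1}\max_{I}\Big|\sum_{y\in I}\big(W_i(y)-EW_i(y)\big)\Big|,
\]
where $I$ runs over all subintervals of $\Lambda$.

For $i<m$, each of the two sequences $g(\zeta_t^{\lambda_{i+1}}(y))$ and $\zeta_t^{\lambda_i}(y)$ is i.i.d.\ in $y$, with finite variance and a law that does not depend on $t$. A sum over $I$ is the difference of two partial sums. By Doob's $L^2$ inequality, applied to each sequence separately, the last term above has mean at most $C_m\sqrt K$, where $C_m$ does not depend on $t$, $K$ or $\Lambda$. Take $\varepsilon_K=\inf_m\{\ell/m+C_m/\sqrt K\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{current}]
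Fix $0<u<v$ and $K\in\mathbb N$. We follow a smoothed version of $H_t(ut)$, namely
\[
G_t=\sum_{y\ge1}w(y-ut)\,\xi_t(y),\qquad w(z)=\min\{z^+/K,1\}.
\]
Let $\Lambda_s=\mathbb Z\cap(us,us+K]$ and $d_s(y)=w(y-us)-w(y-1-us)$. Since $G_0=0$, Dynkin's formula gives $G_t=M_t+\int_0^tb_s\,ds$, where $M$ is a martingale and
\[
b_s=\sum_yg(\xi_s(y))\big[p\,d_s(y+1)-q\,d_s(y)\big]-\frac uK\sum_{y\in\Lambda_s}\xi_s(y).
\]
Each of the functions $d_s(\cdot)$ and $d_s(\cdot+1)$ takes values in $[0,1/K]$, and equals $K^{-1}\mathbf 1_{\Lambda_s}$ except at two sites at most. Hence
\[
b_s\le\frac1K\sum_{y\in\Lambda_s}\psi(\xi_s(y))+\frac{2\ell}K .
\]
The jumps of $G$ have size at most $1/K$ and total rate at most $(K+1)\ell$, so $EM_t^2\le2\ell t$. By Lemma \ref{block},
\[
E\big[(G_t/t-h(u))^+\big]\le\varepsilon_K+2\ell/K+\sqrt{2\ell/t}.
\]
For large $t$ we have $H_t(vt)\le H_t(ut+K)\le G_t$. Letting $t\to\infty$, then $K\to\infty$, and then $u\uparrow v$, we obtain
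\[
\lim_{t\to\infty}E\big[(H_t(vt)/t-h(v))^+\big]=0 .
\]
On the other hand, Lemma \ref{cross}(b) with $x=\lceil vt\rceil$, optimized over $\lambda$, gives $\liminf_t EH_t(vt)/t\ge h(v)$. Since $|a|=2a^+-a$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $\rho=\infty$, and we write $Q(u)=F(r(u))/(p\ell)$.

\subsection{The position}
We start with the identity of \cite{FGM,G}, taken at a fixed point $x>0$:
\begin{equation}\label{identity}
EH_t(x)=p\ell\int_0^tP(X_2(s)\ge x)\,ds .
\end{equation}
To prove it, put $a(t)=EH_t(x)$ and $b(t)=P(X_2(t)\ge x)$. The only transition out of $\xi_0$ leads to $\xi_0+\delta_0$, and it has rate $p\ell$. The copy started from $\xi_0+\delta_0$ has on average $a(s)+b(s)$ particles in $[x,\infty)$ at time $s$. Conditioning on the time of the first transition,
\[
a(t)=\int_0^tp\ell\,e^{-p\ell(t-s)}\big(a(s)+b(s)\big)\,ds .
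\]
Differentiating, we get $a'=p\ell\,b$, which is \eqref{identity}.

Now fix $u,\varepsilon,\delta>0$. By \eqref{identity} and Proposition \ref{current},
\begin{equation}\label{average}
\lim_{t\to\infty}\frac1{\varepsilon t}\int_t^{(1+\varepsilon)t}P(X_2(s)\ge ut)\,ds=\frac{(1+\varepsilon)h\big(\frac u{1+\varepsilon}\big)-h(u)}{p\ell\,\varepsilon}.
\end{equation}
As $\varepsilon\to0$, the right hand side tends to $(h(u)-uh'(u))/(p\ell)$, which equals $Q(u)$ by \eqref{legendre}. For $t\le s\le(1+\varepsilon)t$, the bound on the jump rate gives $E|X_2(s)-X_2(t)|\le\ell\varepsilon t$. So, by Markov's inequality,
\[
P\big(X_2(t)\ge(u+\delta)t\big)-\frac{\ell\varepsilon}\delta\le P(X_2(s)\ge ut)\le P\big(X_2(t)\ge(u-\delta)t\big)+\frac{\ell\varepsilon}\delta .
\]
Inserting this in \eqref{average} and letting $\varepsilon\to0$, we find
\[
\limsup_{t\to\infty}P\big(X_2(t)\ge(u+\delta)t\big)\le Q(u)\le\liminf_{t\to\infty}P\big(X_2(t)\ge(u-\delta)t\big).
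\]
As $u$ and $\delta$ are arbitrary and $Q$ is continuous, $P(X_2(t)\ge ut)\to Q(u)$ for every $u>0$. Since $X_2(t)\ge-1$ and $Q$ vanishes on $[F'(0),\infty)$, this proves that $X_2(t)/t$ converges in distribution to $X$. Moreover, $P(X>0)=Q(0+)=1-q/p$.

\subsection{The current}
We first show that the atom of $X$ at $0$ comes only from trapping. Let $\theta=q/p$. The right and left jump rates of $X_2$ are in the ratio $p:q$, so $\theta^{X_2(t)+1}$ is a bounded martingale (identically $0$ if $p=1$). Hence, for $\delta>0$,
\begin{align*}
1-\theta&=E\big[1-\theta^{X_2(t)+1}\big]\\
&\ge(1-\theta)\,P(0\le X_2(t)<\delta t)+(1-\theta^{\delta t})\,P(X_2(t)\ge\delta t).
\end{align*}
The last term tends to $Q(\delta)$ as $t\to\infty$, and $Q(0+)=1-\theta$. It follows that
\begin{equation}\label{trap}
\lim_{\delta\to0}\limsup_{t\to\infty}P(0\le X_2(t)<\delta t)=0,\qquad\lim_{t\to\infty}P(X_2(t)=-1)=\theta .
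\end{equation}

Next, the functions $u\mapsto H_t(ut)/t$ are non-negative and non-increasing, while $h$ is continuous and vanishes for large $u$. Applying Proposition \ref{current} at finitely many points, we conclude that for each $\delta>0$,
\[
\sup_{u\ge\delta}|H_t(ut)/t-h(u)|\longrightarrow0\qquad\text{in probability}.
\]
Let $f$ be continuous on the compact interval $[0,\infty]$. On $\{X_2(t)\ge\delta t\}$ we have $J_2(t)=H_t(X_2(t))$, and $X$ has no atom at $\delta$. Therefore
\[
E\big[f(J_2(t)/t);\,X_2(t)\ge\delta t\big]\longrightarrow E\big[f(h(X));\,X\ge\delta\big].
\]
On $\{X_2(t)=-1\}$ we have $J_2(t)=\infty$. Letting $\delta\to0$ and using \eqref{trap}, we obtain
\[
\lim_{t\to\infty}Ef(J_2(t)/t)=E\big[f(h(X));\,X>0\big]+f(\infty)P(X=0).
\]
By \eqref{legendre}, this is the asserted limit. \qed

\begin{remark}
Concavity of $\tilde g$ served only to identify $h'$. Without it, the argument of Section 4.1 shows that $P(X_2(t)\ge ut)\to(h(u)-uh'(u))/(p\ell)$ at every $u>0$ where the convex function $h$ is differentiable.
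\end{remark}

\section{Proof of Theorem \ref{sum}}

If $u=0$, then $\rho=\infty$ and both sides are infinite, so let $u>0$. With the constant rate, $X_2^{j+1}$ cannot leave a site occupied by $X_2^j$, and all jumps are to the right. Hence $X_2^1(t)\ge X_2^2(t)\ge\cdots$, and the sum in the theorem equals $S_t(\lceil ut\rceil)$, where
\[
S_t(x)=\sum_{j\ge1}\alpha^jP(X_2^j(t)\ge x).
\]

We now use the translation argument of \cite{FK,G}. Let $N$ be independent of everything else, with $P(N\ge j)=\alpha^j$. This is the one-site marginal of $\mu_\rho$, so $\xi_0+N\delta_0$ has the law of $\xi_0$ shifted by one site to the right. On the positive sites, the copy started from it equals $\xi_t+\sum_{j\le N}\delta_{X_2^j(t)}$. This remains true for $N=\infty$, because the clock at the origin rings only finitely often in $[0,t]$. Counting the particles in $[x,\infty)$, we get
\[
EH_t(x-1)=EH_t(x)+S_t(x),\qquad x\in\mathbb N .
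\]

Fix $0<\delta<u$. The function $S_t$ is non-increasing, so $S_t(\lceil ut\rceil)$ lies between the averages of $S_t$ over the integers in $(\lceil ut\rceil,\lceil(u+\delta)t\rceil]$ and in $(\lceil(u-\delta)t\rceil,\lceil ut\rceil]$. Both sums telescope, and Proposition \ref{current} gives
\[
\frac{h(u)-h(u+\delta)}\delta\le\liminf_{t\to\infty}S_t(\lceil ut\rceil)\le\limsup_{t\to\infty}S_t(\lceil ut\rceil)\le\frac{h(u-\delta)-h(u)}\delta .
\]
As $\delta\to0$, both bounds tend to $-h'(u)=r(u)$. Finally, $F'(\lambda)=(1+\lambda)^{-2}$, so $r(u)=(1-\sqrt u)/\sqrt u$ on the stated interval. \qed

\end{document}
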